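\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\de}{\mathrm d}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bW}{\mathbf W}
\newcommand{\Tcol}{T_{\mathrm{col}}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A short proof of a many-particle limit]{A short proof of the discrete-to-continuum limit for annihilating particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
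Van Meurs and Morandotti proved a many-particle limit for positive and negative particles on the real line which annihilate on contact. The interaction is singular within each species and regular between the species. We give a short, self-contained proof of their theorem under the same hypotheses. It rests on two observations. (i) Up to a bounded force, the particles follow the gradient flow of a sum of nonnegative pair energies. Annihilation can only lower this sum, so collisions need no estimate. (ii) Each point common to the supports of the limits of the surviving positive and negative particles uses up one sign change of the initial configuration. Hence there are only finitely many such points.
\end{abstract}

\maketitle

\section{Introduction}

Dislocations and vortices come in two signs, and two of opposite sign disappear when they meet. In a large system one would like to replace the trajectories and collisions by an equation for densities. The usual route is to take weak limits of empirical measures, and here it meets an obstacle. The surviving particles are described by the positive and negative parts of a signed measure, and these parts are not weakly continuous. Van Meurs and Morandotti \cite[Theorem~5.1]{vMM19} overcame this obstacle in one dimension, for a regular interaction between the two species.

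This paper gives a simpler proof of their theorem. We first describe the two problems and the result. We then review earlier work and explain which parts of the argument are inherited and which are replaced. Statement numbers in \cite{vMM19} refer to its arXiv version of July 2018.

\subsection{The discrete problem (particles which annihilate)}

There are $n\ge2$ particles, with positions $x_i\in\R$ and charges $b_i\in\{-1,0,1\}$. We call particle $i$ \emph{charged} if $b_i\neq0$ and \emph{neutral} otherwise. Equal charges interact through a potential $V$ which blows up at $0$, and opposite charges through a regular potential $W$. A model case is $V(r)=-\log|r|$, with $W=0$ or $W$ a regularisation of $-V$. The energy is
\begin{equation}\label{En}
 E_n(x;b):=\frac1{2n^2}\sum_{\substack{i\ne j\\ b_ib_j=1}}V(x_i-x_j)
 +\frac1{2n^2}\sum_{\substack{i,j\\ b_ib_j=-1}}W(x_i-x_j),
\end{equation}
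and the particles move according to
\begin{equation}\label{Pn}
 \dot x_i=-\frac1n\sum_{j\ne i\,:\,b_ib_j=1}V'(x_i-x_j)-\frac1n\sum_{j\,:\,b_ib_j=-1}W'(x_i-x_j).
\end{equation}
Initially every particle is charged. When two opposite charges meet, both become neutral. By \eqref{Pn} they then stay where they are and exert no force.

\subsection{The continuum problem (equations for the densities)}

Let $\rho^\pm$ be the densities of the particles whose \emph{initial} charge is $\pm1$. Annihilated pairs cancel in $\kappa:=\rho^+-\rho^-$, so the survivors are represented by the positive and negative parts $[\kappa]_\pm$. Only the survivors move, which leads to
\begin{equation}\label{P}
 \partial_t\rho^\pm=\partial_x\Big([\kappa]_\pm\big(V'*[\kappa]_\pm+W'*[\kappa]_\mp\big)\Big)
 \qquad\text{on }(0,T)\times\R .
\end{equation}

\subsection{Main result: the many-particle limit}

Suppose that the energies, the fourth moments and the numbers of sign changes of the initial configurations are bounded independently of $n$. Theorem~\ref{t} asserts that the empirical measures then converge along a subsequence to a weak solution of \eqref{P}. The convergence holds in the $2$-Wasserstein distance, uniformly on $[0,T]$, and the limit is an $\AC^2$ curve. This is the theorem of \cite{vMM19}, including the topology and the time regularity obtained in its proof.

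\subsection{Related literature}

The closest work is \cite{vMM19}, which contains the only earlier proof of Theorem~\ref{t} that we know of. Van Meurs, Peletier and Po\v z\'ar \cite{vMPP22} and van Meurs \cite{vM23} later treated the singular case $W=-V$ by means of viscosity solutions. Their limit equation was studied by Biler, Karch and Monneau \cite{BKM10}. These results concern a different particle system and do not contain Theorem~\ref{t}. For two species without annihilation see \cite{GvMPS18}, and for a numerical comparison of collision rules see \cite{HJvM26}.

Two of our tools have a longer history. The symmetrised weak formulation, and the passage to the limit in it when no atoms form, come from the work of Delort \cite{Del91} and Schochet \cite{Sch96} on the Euler equations. The principle that annihilating particles on a line create no sign changes was used by Evans and Williams \cite{EW99} for diffusions, and it also underlies \cite[Proposition~4.5(v)]{vMM19}.

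\subsection{Discussion of the proof}

From \cite{vMM19} we keep the plan: compactness, identification of the survivors, and passage to the limit. We also keep three of its ideas: the empirical measures solve \eqref{P} exactly, fourth moments propagate, and an energy bound excludes atoms. All three are proved below, and no result of \cite{vMM19} is used. The simplification comes from the following changes.
\smallskip

\emph{An energy which collisions cannot raise.} The energy $E_n$ may be unbounded below and may jump upwards at a collision. In \cite[Lemma~4.4 and Proposition~4.5]{vMM19} it is therefore combined with the second moment, each jump is estimated, and the jumps are summed using the final positions of the annihilated particles. We do not follow $E_n$ in time. Instead we make $V$ nonnegative by adding a function of bounded slope, and we regard this correction and the whole $W$-interaction as a bounded force. Annihilation then merely deletes nonnegative terms. The resulting inequality \eqref{EDI} gives global existence, equicontinuity and the absence of atoms.
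\smallskip

\emph{Counting common points.} To identify the survivors, \cite{vMM19} constructs time-dependent separating points, cuts the measures into blocks, extracts a limit of each block, and proves a lemma on limits of ordered supports. We only count. Every point in both limiting supports accounts for its own sign change of the \emph{initial} charges, so there are finitely many such points, and they carry no mass.
\smallskip

\emph{Time regularity.} The lower semicontinuity theorem for metric derivatives \cite[Theorem~3.2]{vMM19} is not needed. A weak $L^2$ limit of the root mean square speeds suffices. This device is familiar from the theory of minimising movements \cite{AGS08}.

\subsection{Conclusion and outlook}

The proof does not use that \eqref{Pn} is the gradient flow of $E_n$. It therefore applies without change to any $W\in C^1(\R)$ whose derivative is bounded and Lipschitz, whether or not $W$ is even or $W'$ decays. It does not address uniqueness for \eqref{P} or singular $W$.

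Section~\ref{s:not} lists the assumptions, and Section~\ref{s:pre} fixes the weak formulation and quotes textbook facts on measures. The proof occupies Sections~\ref{s:Pn} and~\ref{s:t}.

\section{Notation and assumptions}\label{s:not}

We write $\mathcal M_+(\R^d)$ for the finite nonnegative Borel measures on $\R^d$. The symbol $\weakto$ denotes narrow convergence, that is, convergence against bounded continuous functions. We put $M_k(x):=\frac1n\sum_i|x_i|^k$. The two assumptions below are those of \cite{vMM19}.

\begin{ass}[Potentials]\label{a:VW}
The functions $V\in C^1(\R\setminus\{0\})$ and $W\in C^1(\R)$ are even. The derivative $V'$ is locally Lipschitz on $\R\setminus\{0\}$, and $W'$ is Lipschitz on $\R$. Moreover, $V(r)\to+\infty$ as $r\to0$, and $rV'(r)$ and $rW'(r)$ are bounded.
\end{ass}

We set $V'(0):=0$. Under Assumption~\ref{a:VW}, $V$ is bounded below on $0<|r|\le1$, $V'$ is bounded on $|r|\ge1$, and $W'$ is bounded on $\R$. We can thus fix $A>0$ such that, for all $r\ne0$,
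\begin{equation}\label{A}
 V(r)\ge-A(1+|r|),\qquad |rV'(r)|\le A,\qquad |W(r)|\le A(1+|r|),\qquad |W'(r)|\le A .
\end{equation}

An \emph{initial datum} is a pair $(x^\circ,b^\circ)$ with $x_1^\circ<\dots<x_n^\circ$ and $b^\circ\in\{\pm1\}^n$.

\begin{ass}[Separation]\label{a:IC}
There are real numbers $a_0\le\dots\le a_{2L}$ such that each positive particle starts in one of the intervals $(a_{2\ell-2},a_{2\ell-1})$, and each negative particle in one of the intervals $(a_{2\ell-1},a_{2\ell})$, where $1\le\ell\le L$.
\end{ass}

If $b_i^\circ\ne b_{i+1}^\circ$, then one of $a_1,\dots,a_{2L-1}$ lies strictly between $x_i^\circ$ and $x_{i+1}^\circ$. Hence
\begin{equation}\label{sc}
 \#\{i: b_i^\circ\ne b_{i+1}^\circ\}\le 2L-1 .
\end{equation}

\section{Preliminaries}\label{s:pre}

\subsection{The Wasserstein space}

Equip $\R\times\{\pm1\}$ with the distance $(|x-y|^2+|p-q|)^{1/2}$ between $(x,p)$ and $(y,q)$. Let $\mathcal P_2$ be the space of probability measures on $\R\times\{\pm1\}$ with finite second moment, and let $\bW$ be its $2$-Wasserstein distance. We write its elements as pairs $\bmu=(\mu^+,\mu^-)$ of measures on $\R$. A curve $\brho\colon[0,T]\to\mathcal P_2$ belongs to $\AC^2(0,T;\mathcal P_2)$ if there is $v\in L^2(0,T)$ with $\bW(\brho(s),\brho(t))\le\int_s^tv$ for all $s\le t$.

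\subsection{Weak form of the continuum problem}

For $\psi\in C^2(\R)$ and $\alpha,\beta\in\mathcal M_+(\R)$ put
\begin{equation}\label{Q}
\begin{split}
 Q_\psi(\alpha,\beta):={}&\frac12\iint\big(\psi'(x)-\psi'(y)\big)V'(x-y)\,\de\alpha(x)\,\de\alpha(y)\\
 &+\iint\psi'(x)W'(x-y)\,\de\alpha(x)\,\de\beta(y).
\end{split}
\end{equation}
This is a finite sum if $\alpha$ and $\beta$ have finite support. If $\psi$ has compact support, then by \eqref{A} the two integrands are bounded by $A\|\psi''\|_\infty$ and $A\|\psi'\|_\infty$. As in \cite{vMM19}, an absolutely continuous curve $\brho=(\rho^+,\rho^-)$ in $\mathcal P_2$ is a \emph{weak solution} of \eqref{P} if the masses $\rho^\pm(t)(\R)$ are constant and, for both signs,
\begin{equation}\label{wP}
 \int_0^T\Big(\int\partial_t\varphi\,\de\rho^\pm-Q_{\varphi(t,\cdot)}\big([\kappa]_\pm,[\kappa]_\mp\big)\Big)\de t=0
 \qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\R).
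\end{equation}

\subsection{Convergence of measures}

Besides the Arzel\`a--Ascoli theorem and the uniqueness of the Jordan decomposition, we use the following standard facts. For (F1) see \cite[Proposition~7.1.5]{AGS08}. For (F2) and (F3) see \cite[Sections~2 and~5]{Bil99}; the statements there are for probability measures and extend by normalisation.
\begin{enumerate}[(F1)]
\item A subset of $\mathcal P_2$ with bounded fourth moments is relatively compact. Convergence in $\bW$ implies narrow convergence of both components.
\item A sequence in $\mathcal M_+(\R)$ with bounded masses and bounded fourth moments has a narrowly convergent subsequence.
\item Let $\alpha_n\weakto\alpha$ and $\beta_n\weakto\beta$ in $\mathcal M_+(\R^d)$. Then $\alpha_n\otimes\beta_n\weakto\alpha\otimes\beta$, and $\liminf_n\alpha_n(I)\ge\alpha(I)$ for open $I$. Also, $\int f\,\de\alpha_n\to\int f\,\de\alpha$ for every bounded Borel function $f$ which is continuous at $\alpha$-almost every point.
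\end{enumerate}

\section{The discrete problem and its properties}\label{s:Pn}

\begin{defn}\label{d:sol}
A \emph{solution} with initial datum $(x^\circ,b^\circ)$ is a map $(x,b)\colon[0,\infty)\to\R^n\times\{-1,0,1\}^n$ starting at $(x^\circ,b^\circ)$ such that
\begin{enumerate}[(a)]
\item $x$ is continuous, and $b$ is right-continuous with a finite jump set $\Tcol\subset(0,\infty)$;
\item \eqref{Pn} holds classically outside $\Tcol$;
\item for $t>0$, we have $b_i(t)=0$ if $x_i(t)=x_j(t)$ for some $j$ with $b_i(t-)b_j(t-)=-1$, and $b_i(t)=b_i(t-)$ otherwise.
\end{enumerate}
\end{defn}

On $[0,T]$ this is the evolution constructed in \cite[Section~4]{vMM19}. There a collision at the final time $T$ is left unresolved, which does not affect the positions.

In place of $E_n$ we work with
\begin{equation}\label{Fn}
 F_n(x;b):=\frac1{2n^2}\sum_{\substack{i\ne j\\ b_ib_j=1}}U(x_i-x_j),
 \qquad U(r):=V(r)+A(1+|r|).
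\end{equation}
The function $U$ is even, nonnegative by \eqref{A}, and tends to $+\infty$ as $r\to0$. We denote the root mean square speed by $v_n:=(\frac1n\sum_i\dot x_i^2)^{1/2}$.

\begin{prop}\label{p:Pn}
Every initial datum has a unique solution. The map $x$ is locally Lipschitz, and the following hold for all $t\ge0$.
\begin{enumerate}[(i)]
\item If $i<j$ and both particles are charged at time $t$, then $x_i(t)<x_j(t)$.
\item The neutral particles form pairs with equal positions and opposite initial charges.
\item We have
\begin{equation}\label{EDI}
 F_n(x(t);b(t))+\frac12\int_0^tv_n^2\,\de s\le F_n(x^\circ;b^\circ)+\frac{A^2t}2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Start from any state in which the charged particles occupy distinct points, and freeze $b$. The right-hand side of \eqref{Pn} is locally Lipschitz on the open set $\Omega$ where no two equal charges coincide, so there is a unique maximal solution in $\Omega$. Since $U'=V'+A\sgn$, equation \eqref{Pn} reads $\dot x_i=-n\,\partial_{x_i}F_n+f_i$, where
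\[
 f_i:=\frac An\sum_{j\ne i\,:\,b_ib_j=1}\sgn(x_i-x_j)-\frac1n\sum_{j\,:\,b_ib_j=-1}W'(x_i-x_j),
 \qquad |f_i|\le A .
\]
Therefore
\begin{equation}\label{dF}
 \frac{\de}{\de t}F_n=\frac1n\sum_i(f_i-\dot x_i)\dot x_i\le\frac{A^2}2-\frac{v_n^2}2 .
\end{equation}
So $F_n$ is bounded on each bounded time interval, and so is each of its nonnegative terms. On such an interval equal charges thus stay at least some $\delta>0$ apart, and $|\dot x_i|\le A/\delta+A$. The solution remains in a compact subset of $\Omega$, and hence exists for all time.

Definition~\ref{d:sol} forces us to follow this solution until opposite charges first meet, if they ever do. Equal charges are still apart at that time, so the meetings occur in disjoint pairs. These pairs become neutral, which deletes nonnegative terms from $F_n$. The remaining charged particles occupy distinct points, and we restart. There are at most $n/2$ restarts, which proves existence and uniqueness.

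Since $F_n$ has no upward jumps, integrating \eqref{dF} gives (iii). Neutral particles do not move, which gives (ii). Two particles which are charged at time $t$ have not met on $[0,t]$, which gives (i).
\end{proof}

We now pass to the empirical measures
\begin{equation}\label{mun}
 \mu_n^\pm(t):=\frac1n\sum_{i\,:\,b_i^\circ=\pm1}\delta_{x_i(t)},\qquad
 \tilde\mu_n^\pm(t):=\frac1n\sum_{i\,:\,b_i(t)=\pm1}\delta_{x_i(t)},\qquad
 \bmu_n:=(\mu_n^+,\mu_n^-).
\end{equation}
The measures $\tilde\mu_n^\pm$ count the survivors. By Proposition~\ref{p:Pn}(ii),
\begin{equation}\label{cancel}
 \tilde\mu_n^\pm\le\mu_n^\pm,\qquad \tilde\mu_n^+-\tilde\mu_n^-=\mu_n^+-\mu_n^- .
\end{equation}

\begin{prop}\label{p:mun}
For every smooth $\varphi(t,x)$ and every $t\notin\Tcol$,
\begin{equation}\label{wPn}
 \frac{\de}{\de t}\int\varphi\,\de\mu_n^\pm=\int\partial_t\varphi\,\de\mu_n^\pm-Q_{\varphi(t,\cdot)}(\tilde\mu_n^\pm,\tilde\mu_n^\mp).
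\end{equation}
Moreover, for $0\le s\le t$,
\begin{equation}\label{bds}
 1+M_4(x(t))\le e^{10At}\big(1+M_4(x^\circ)\big),\qquad
 \bW(\bmu_n(s),\bmu_n(t))\le\int_s^tv_n .
\end{equation}
\end{prop}

\begin{proof}
Neutral particles are at rest, and a particle of charge $\pm1$ has velocity
$-(V'*\tilde\mu_n^\pm+W'*\tilde\mu_n^\mp)(x_i)$.
The chain rule gives \eqref{wPn}, after symmetrising the term with the odd function $V'$.

For $\varphi=x^4$, the two integrands in \eqref{Q} are bounded by $6A(x^2+y^2)$ and $4A|x|^3$. Summing \eqref{wPn} over both signs gives
$\frac{\de}{\de t}M_4\le6AM_2+4AM_3\le10A(1+M_4)$, and Gronwall's lemma gives the first bound in \eqref{bds}.

Transporting $(x_i(s),b_i^\circ)$ to $(x_i(t),b_i^\circ)$ shows that $\bW(\bmu_n(s),\bmu_n(t))^2\le\frac1n\sum_i|x_i(t)-x_i(s)|^2$. The second bound follows by Minkowski's inequality.
\end{proof}

\section{The convergence theorem and its proof}\label{s:t}

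\begin{thm}[van Meurs and Morandotti]\label{t}
Let $V$ and $W$ satisfy Assumption~\ref{a:VW}. Let $(x^{n,\circ},b^{n,\circ})_n$ be initial data such that
\begin{enumerate}[(i)]
\item $\sup_nE_n(x^{n,\circ};b^{n,\circ})<\infty$;
\item $\sup_nM_4(x^{n,\circ})<\infty$;
\item Assumption~\ref{a:IC} holds for all $n$ with the same $L$.
\end{enumerate}
Let $(x^n,b^n)$ be the corresponding solutions, define $\bmu_n$ by \eqref{mun}, and let $T>0$. Then $\bmu_n\in\AC^2(0,T;\mathcal P_2)$, and there is a weak solution $\brho\in\AC^2(0,T;\mathcal P_2)$ of \eqref{P} such that, along a subsequence,
\[
 \sup_{0\le t\le T}\bW(\bmu_n(t),\brho(t))\to0 .
\]
In particular, $\brho(0)$ is the limit of $\bmu_n(0)$ along this subsequence.
\end{thm}

Step~1 below produces $\brho$, Step~2 identifies the limit of the survivors, and Step~3 verifies the equation. Subsequences are not relabelled, and $C$ denotes constants independent of $n$ and of $t\in[0,T]$.

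\begin{proof}
\emph{Step 1: compactness.} Comparing \eqref{En} with \eqref{Fn} and using \eqref{A}, we find
\[
 F_n(x;b)\le E_n(x;b)+\frac A{2n^2}\sum_{i,j}\big(1+|x_i-x_j|\big)\le E_n(x;b)+A\big(1+M_1(x)\big).
\]
By (i) and (ii), $F_n$ is thus bounded at time $0$. Then \eqref{EDI} and \eqref{bds} give
\begin{equation}\label{unif}
 F_n(x^n(t);b^n(t))\le C,\qquad \int_0^Tv_n^2\le C,\qquad M_4(x^n(t))\le C .
\end{equation}
By \eqref{bds}, the curves $\bmu_n$ are in $\AC^2$ and satisfy $\bW(\bmu_n(s),\bmu_n(t))\le C|t-s|^{1/2}$. By (F1), their values lie in a fixed compact set. The Arzel\`a--Ascoli theorem yields a subsequence which converges uniformly to a curve $\brho$.

We may also assume that $v_n$ converges weakly in $L^2(0,T)$ to some $v$. Then \eqref{bds} gives $\bW(\brho(s),\brho(t))\le\int_s^tv$, so $\brho\in\AC^2(0,T;\mathcal P_2)$. The masses of $\rho^\pm$ are constant in time because those of $\mu_n^\pm$ are. Put $\kappa:=\rho^+-\rho^-$.
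\smallskip

\emph{Step 2: for every $t\in[0,T]$, the measures $[\kappa(t)]_\pm$ have no atoms and $\tilde\mu_n^\pm(t)\weakto[\kappa(t)]_\pm$.} Fix $t$ and drop it from the notation. By \eqref{cancel}, \eqref{unif} and (F2), every subsequence has a further subsequence along which $\tilde\mu_n^\pm\weakto\nu^\pm$, and then $\nu^+-\nu^-=\kappa$. It suffices to show that $\nu^+$ and $\nu^-$ have no atoms and that their supports have only finitely many points in common. Indeed, they are then mutually singular, so $\nu^\pm=[\kappa]_\pm$ for every choice of subsequence.

Let $I$ be an open interval of length $\delta$ around a point $y$. It contains $k=n\tilde\mu_n^\pm(I)$ particles of charge $\pm1$, which contribute $k(k-1)$ terms to $F_n$. All other terms are nonnegative, so
\[
 \Big(\tilde\mu_n^\pm(I)^2-\frac1n\Big)\inf_{0<|r|<\delta}U(r)\le2F_n(x^n;b^n)\le C .
\]
By (F3), $\nu^\pm(\{y\})^2\inf_{0<|r|<\delta}U(r)\le C$. Letting $\delta\to0$ gives $\nu^\pm(\{y\})=0$.

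Next let $y_1<\dots<y_p$ belong to $\supp\nu^+\cap\supp\nu^-$, and surround them by disjoint open intervals $I_1,\dots,I_p$. By (F3), for large $n$ each $I_q$ contains two particles of opposite charge; call their indices $i_q<j_q$. Proposition~\ref{p:Pn}(i) gives
\[
 i_1<j_1<i_2<j_2<\dots<i_p<j_p .
\]
These particles still carry their initial charges, so $b^{n,\circ}$ changes sign between $i_q$ and $j_q$ for each $q$. Hence $p\le2L-1$ by \eqref{sc}.
\smallskip

\emph{Step 3: $\brho$ satisfies \eqref{wP}.} Let $\varphi\in C_c^\infty((0,T)\times\R)$. Since $x^n$ is Lipschitz on $[0,T]$, integrating \eqref{wPn} gives
\begin{equation}\label{last}
 \int_0^T\Big(\int\partial_t\varphi\,\de\mu_n^\pm-Q_{\varphi(t,\cdot)}(\tilde\mu_n^\pm,\tilde\mu_n^\mp)\Big)\de t=0 .
\end{equation}
Fix $t$. The first term in the bracket converges to $\int\partial_t\varphi\,\de\rho^\pm$ by Step~1. In \eqref{Q} with $\psi=\varphi(t,\cdot)$, both integrands are bounded. The second is continuous, and the first is continuous off the diagonal $\{x=y\}$. The diagonal is null for $[\kappa]_\pm\otimes[\kappa]_\pm$, because $[\kappa]_\pm$ has no atoms. Step~2 and (F3) therefore give
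\[
 Q_{\varphi(t,\cdot)}(\tilde\mu_n^\pm,\tilde\mu_n^\mp)\to Q_{\varphi(t,\cdot)}\big([\kappa]_\pm,[\kappa]_\mp\big).
\]
The bracket in \eqref{last} is bounded by $\|\partial_t\varphi\|_\infty+A\|\partial_x\varphi\|_\infty+A\|\partial_x^2\varphi\|_\infty$. Dominated convergence yields \eqref{wP}.
\end{proof}

\begin{thebibliography}{GvMPS18}

\bibitem[AGS08]{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem[Bil99]{Bil99}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, second edition, 1999.

\bibitem[BKM10]{BKM10}
P.~Biler, G.~Karch, and R.~Monneau.
Nonlinear diffusion of dislocation density and self-similar solutions.
\emph{Comm. Math. Phys.}, 294(1):145--168, 2010.

\bibitem[Del91]{Del91}
J.-M. Delort.
Existence de nappes de tourbillon en dimension deux.
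\emph{J. Amer. Math. Soc.}, 4(3):553--586, 1991.

\bibitem[EW99]{EW99}
S.~N. Evans and R.~J. Williams.
Transition operators of diffusions reduce zero-crossing.
\emph{Trans. Amer. Math. Soc.}, 351(4):1377--1389, 1999.

\bibitem[GvMPS18]{GvMPS18}
A.~Garroni, P.~van Meurs, M.~A. Peletier, and L.~Scardia.
Convergence and non-convergence of many-particle evolutions with multiple signs.
arXiv:1810.04934, 2018.

\bibitem[HJvM26]{HJvM26}
T.~Hudson, A.~Jantaraphum, and P.~van Meurs.
Simulations of dislocation dynamics on an atomic lattice: the effect of collision rules.
arXiv:2605.30682, 2026.

\bibitem[Sch96]{Sch96}
S.~Schochet.
The point-vortex method for periodic weak solutions of the 2-D Euler equations.
\emph{Comm. Pure Appl. Math.}, 49(9):911--965, 1996.

\bibitem[vM23]{vM23}
P.~van Meurs.
Discrete-to-continuum limits of interacting particle systems in one dimension with collisions.
arXiv:2306.04215, 2023.

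\bibitem[vMM19]{vMM19}
P.~van Meurs and M.~Morandotti.
Discrete-to-continuum limits of particles with an annihilation rule.
\emph{SIAM J. Appl. Math.}, 79(5):1940--1966, 2019. arXiv:1807.11199.

\bibitem[vMPP22]{vMPP22}
P.~van Meurs, M.~A. Peletier, and N.~Po\v z\'ar.
Discrete-to-continuum convergence of charged particles in 1D with annihilation.
\emph{Arch. Ration. Mech. Anal.}, 246, 2022. arXiv:2009.05180.

\end{thebibliography}

\end{document}
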